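\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Euler's approximations without taming]
{Euler's approximations for It\^o's equations with singular drift and
measurable diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, under pathwise uniqueness, Euler's approximations converge
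in probability when the diffusion is Borel and nondegenerate and the drift
belongs locally to a suitable mixed Lebesgue space with $d/p+1/q\le1$. No
taming is needed, and the condition on $p,q$ cannot be relaxed. For locally
bounded drifts we find a necessary and sufficient condition on the
partitions under which convergence holds for all such diffusions. We also
prove a Krylov type estimate for additive noise on the line $d/p+1/q=1$,
$p>d$, with the usual order of integration.
\end{abstract}

\maketitle

\mysection{Introduction}

Two equations give an idea of what is proved below. The first is
\begin{equation}\label{ex1}
dx(t)=|x(t)|^{-\beta}\one_{x(t)\ne0}\,dt+(2+\sin x(t))\,dw(t),\quad x(0)=0,
\end{equation}
where $0<\beta<1$. The second, in $\bR^3$, is
\begin{equation}\label{ex2}
dx(t)=-\frac{x(t)\one_{0<|x(t)|<1/2}}{|x(t)|^{2}\log(1/|x(t)|)}\,dt+dw(t),
\quad x(0)=0.
\end{equation}
Each has a unique strong solution. For \eqref{ex1} one removes the drift by
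the scale function and uses Nakao's theorem \cite{Na}. The drift in
\eqref{ex2} is in $L_3$, and Krylov's theorem \cite{Kr21} applies. Gy\"ongy
and Krylov \cite{GK21} use \eqref{ex1} with $\beta=1/5$ to introduce tamed
approximations, in which the drift is cut off at a slowly growing level. The
drift in \eqref{ex2} is not in $L_p$ for any $p>3$, and we know of no
convergence theorem that covers it. It follows from our results that in both
examples the ordinary Euler approximations with step $1/n$ converge to the
solution in probability, uniformly on bounded intervals.

The principle that pathwise uniqueness forces the convergence of Euler's
approximations is developed in \cite{GK96,GK21}. There are two theorems in
\cite{GK21} on nondegenerate equations with discontinuous drift $b$, and in
both the diffusion coefficient $\sigma$ is H\"older continuous in $x$ with
some exponent $\alpha$. Theorem 2.8 there treats locally bounded drifts and
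arbitrary partitions. Theorem 2.11 treats tamed approximations, on partitions
with comparable steps, for
\[
b\in L_q([0,T];L_p(\bR^d)),\qquad \frac dp+\frac2q<1,\qquad p>\frac{2d}{\alpha}.
\]
Zhang \cite{Zh} removed the continuity of $\sigma$ for locally bounded drifts
and uniform partitions. Rates of convergence were obtained by Dareiotis,
Gerencs\'er and L\^e \cite{DGL} for bounded drifts, and by Jourdain and
Menozzi \cite{JM} and L\^e and Ling \cite{LL} for tamed schemes with
$d/p+2/q<1$. Johnston \cite{Jo} studies the untamed scheme for drifts that
are locally Lipschitz in a domain and may blow up on its boundary.

The theory of the equation itself goes much further. Strong solutions exist
in the critical case $d/p+2/q=1$ (Krylov \cite{Kr21}, R\"ockner and Zhao
\cite{RZ}). Krylov \cite{Kr20} constructed weak solutions for Borel $\sigma$
and
\begin{equation}\label{range}
\frac dp+\frac1q\le1,
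\end{equation}
where for $p<q$ the norm of $b$ is computed by integrating in $t$ first. For
the usual order of integration, weak existence under strict inequality in
\eqref{range} is due to Galeati \cite{Ga} and to Butkovsky and Gallay
\cite{BG}. Beyond \eqref{range} there may be no solution \cite{Kr20,BG}.

One would therefore like to know whether pathwise uniqueness implies the
convergence of the unmodified scheme for Borel $\sigma$, for all drifts in
Krylov's class, and along all partitions with vanishing mesh. We prove that it
does as soon as each step is at most a fixed multiple of the preceding one
(Theorem \ref{main}). This contains Theorem 2.11 of \cite{GK21}. Beyond
\eqref{range} the approximations may diverge even when a unique strong
solution exists (Theorem \ref{sharp}). For arbitrary partitions the answer is
negative, even if $b$ is bounded and $\sigma$ is uniformly continuous, and for
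locally bounded drifts we determine exactly which partitions are allowed
(Theorem \ref{part}).

The estimates of \cite{GK21} rest on the parametrix method and Girsanov's
theorem, which are not available here. We move the drift of each step to the
beginning of that step and apply an estimate from \cite{Kr20} that involves
the drift only through its expected variation. To return to the partition
points we use the Gaussian increment at the end of a step, as Zhang \cite{Zh}
does for bounded drifts. For $d<p<d+1$ and the usual order of integration we
need a new estimate, Theorem \ref{endpoint}. For $\sigma=I$ it also gives weak
existence when equality holds in \eqref{range}, a case that is not covered by
\cite{Kr20} for these $p$ and is left aside in \cite{BG}.

The results are stated in Section 2. Section 3 reduces convergence to two
properties of occupation measures, and Section 4 contains estimates for It\^o
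processes. The three theorems are proved in Sections 5--7. By $N$ we denote
constants that may change from line to line and never depend on $n$.

\mysection{Formulation of the results}

Let a stochastic basis $(\Omega,\cF,P,(\cF_t))$ carry a $d_1$-dimensional
Wiener process $w$ and an $\cF_0$-measurable vector $\xi$ with values in an
open set $D\subset\bR^d$, $d\ge1$. We study the equation
\begin{equation}\label{sde}
dx(t)=b(t,x(t))\,dt+\sigma(t,x(t))\,dw(t),\quad x(0)=\xi.
\end{equation}
The coefficients are Borel and vanish for $x\notin D$, and we write
$a=\sigma\sigma^*$. A solution is a continuous adapted process that stays in
$D$ and satisfies \eqref{sde}, the drift integral converging absolutely.
Pathwise uniqueness means that no stochastic basis carries two different
solutions with the same Wiener process and the same initial value distributed
as $\xi$.

Take partitions $0=t^n_0<t^n_1<\dots$ of $\bR_+$ with $t_k^n\to\infty$ as
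$k\to\infty$. Put $h^n_k=t^n_{k+1}-t^n_k$ and assume that for every $T$
\[
d_n(T):=\max\{h_k^n:t_k^n\le T\}\to0 .
\]
We often omit the index $n$. Let $\Delta_k=[t_k,t_{k+1})$ and
$\kappa_n(t)=t_k$ for $t\in\Delta_k$. For Borel functions $b_n$ vanishing
outside $D$, define $x_n$ by
\begin{equation}\label{euler}
dx_n(t)=b_n(t,z_n(t))\,dt+\sigma(t,z_n(t))\,dw(t),\quad x_n(0)=\xi,
\quad z_n(t):=x_n(\kappa_n(t)).
\end{equation}
The main case is $b_n=b$. Other choices give tamed approximations.

For functions on $Q=[0,T]\times C$ and $p,q\in[1,\infty]$ set
\[
\|f\|_{p,q}=\big\|\,\|f\|_{L_p(C)}\big\|_{L_q(0,T)},\qquad
\|f\|^*_{p,q}=\big\|\,\|f\|_{L_q(0,T)}\big\|_{L_p(C)}.
\]

\begin{definition}\label{adm}
Let $p,q$ satisfy \eqref{range}. The following norms are called
\emph{admissible} on $Q$:
\begin{itemize}
\item[(a)] $\|\cdot\|_{p,q}$, if $p\ge d+1$;
\item[(b)] $\|\cdot\|^*_{p,q}$, if $d\le p\le d+1$ and $p>1$;
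\item[(c)] $\|\cdot\|_{p,q}$, if $d<p<d+1$ and $a$ is independent of $x$ on $Q$;
\item[(d)] $\|\cdot\|_{p,q}$, if $d<p<d+1$, the inequality \eqref{range} is
strict, and $a$ is continuous in $x$ uniformly on $Q$.
\end{itemize}
\end{definition}

Cases (a) and (b) make up the class of \cite{Kr20} and require no regularity
of $\sigma$. Case (b) includes time independent drifts in $L_d$, $d\ge2$.

Fix bounded open sets $D_j\uparrow D$ with $\bar D_j\subset D_{j+1}$. Our
assumptions are as follows.

(i) For every $T$ and compact $C\subset D$ there is $\delta\in(0,1)$ such that
$\delta I\le a\le\delta^{-1}I$ on $[0,T]\times C$.

(ii) For every $T$ and compact $C\subset D$ there is an admissible norm on
$[0,T]\times C$ for which $\|b\|$ and $\|b_n\|$ are finite and
$\|b_n-b\|\to0$. Moreover, $\int_0^{t^n_1}|b_n(t,\xi)|\,dt$ is finite (a.s.)
and tends to zero in probability.

(iii) Either $D=\bR^d$ and the conditions on the coefficients hold with
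$C=\bR^d$ (the \emph{global case}), or there is no explosion in the following
sense. If, on some stochastic basis, a process $x$ with $x(0)$ distributed as
$\xi$ satisfies the equation up to each of the times
$\tau^j=j\wedge\inf\{t:x(t)\notin D_j\}$, then $\tau^j\to\infty$ (a.s.).

\begin{remark}
Explosion can be excluded by a Lyapunov function as in
\cite[Lemma 2.2]{GK21}. For $b_n=b$ the last part of (ii) says only that the
first step of the scheme makes sense, which is automatic if $b$ does not
depend on $t$. The later steps always make sense. Indeed, by induction the law
of $x_n(t_k)$, $k\ge1$, is absolutely continuous on $D$, and $b_n(\cdot,x)$ is
locally integrable for almost all $x$.
\end{remark}

\begin{theorem}\label{main}
Assume (i)--(iii). Suppose that for every $T$ there is $K\ge1$ such that
\begin{equation}\label{ratio}
h^n_k\le Kh^n_{k-1}\quad\text{for all $n$ and all $k\ge1$ with $t_k^n\le T$.}
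\end{equation}
Then the following assertions hold.

{\rm(I)} The laws of $(x_n,w)$ on $C(\bR_+;\bR^{d+d_1})$ are tight, and each
limit point is the joint law of a solution of \eqref{sde} and its Wiener
process.

{\rm(II)} If pathwise uniqueness holds, then $x_n$ converges in probability,
uniformly on bounded intervals, to the unique solution of \eqref{sde}. This
solution is adapted to the completion of $\cF^w_t\vee\sigma(\xi)$.
\end{theorem}

In the following two critical cases uniqueness need not be assumed.

\begin{corollary}\label{crit}
Let $d\ge3$, $D=\bR^d$, $b_n=b$, let $\xi$ be nonrandom, and assume
\eqref{ratio}. The conclusion of {\rm(II)} holds in each of these cases:

{\rm(1)} $\sigma$ and $b$ do not depend on $t$,
$\delta I\le a\le\delta^{-1}I$, and $|D\sigma|,|b|\in L_d(\bR^d)$;

{\rm(2)} $\sigma=I$, $b\in L_q([0,T];L_p(\bR^d))$ for all $T$, where
$p,q\in(2,\infty)$ and $d/p+2/q=1$, and $b(\cdot,\xi)$ is locally integrable.
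\end{corollary}

Our next result shows that \eqref{range} is sharp.

\begin{theorem}\label{sharp}
Let $p,q\in[1,\infty]$, $d/p+1/q>1$, $D=\bR^d$, $\sigma=I$, $\xi=0$, and
$t^n_k=k/n$. There is $b\in L_q(\bR_+;L_p(\bR^d))$ with
$b(\cdot,0)\in L_1(\bR_+)$ such that pathwise uniqueness holds and \eqref{sde}
has a strong solution, but the laws of the approximations \eqref{euler} with
$b_n=b$ are not tight.
\end{theorem}

Thus for $\sigma=I$ and drifts in $L_q([0,T];L_p)$ the question is settled for
every pair $(p,q)$ except $(d,\infty)$.

We turn to the partitions. Let $\nu^n_k$ be the number of integers $m\ge0$ for
which the interval
\[
[\,t_k-4^{-m}h_k,\ t_k-4^{-m-1}h_k)
\]
contains a point of the $n$th partition. In other words, $\nu_k^n$ counts the
scales below $h_k$ at which partition points are seen to the left of $t_k$.
Consider the condition
\begin{equation}\label{P}
\lim_{\nu\to\infty}\limsup_{n\to\infty}
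\sum_{k:\ t^n_k\le T,\ \nu^n_k\ge\nu}h^n_k=0\quad\text{for every }T.
\end{equation}
It follows from \eqref{ratio}, which gives $\nu_k\le1+\log_4K$. It also holds
if steps of length $1/n$ alternate with arbitrarily short ones. It fails for
the partitions formed by $0$ and the points $k/n$ and $(k-4^{-m})/n$, where
$k\ge1$ and $1\le m\le n$.

\begin{theorem}\label{part}
Let $b_n=b$.

{\rm(1)} Assume (i), (iii) and \eqref{P}, and in place of (ii) let $b$ be
bounded on the sets $[0,T]\times C$. Then {\rm(I)} and {\rm(II)} hold.

{\rm(2)} Suppose that \eqref{P} fails, and let $D=\bR^d$, $d_1=d$, $\xi=0$.
Then there are a uniformly continuous $\sigma$ with $I/2\le a\le2I$ and a
Borel $b$ with $|b|\le1$ such that pathwise uniqueness holds and \eqref{sde}
has a strong solution $x$, but $x_n$ does not converge to $x$ even in law.
\end{theorem}

In particular, H\"older continuity in \cite[Theorem 2.8]{GK21} cannot be
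replaced by uniform continuity if all partitions are to be allowed.

\begin{remark}
We do not treat the norm $\|\cdot\|_{d,\infty}$, and we do not know whether
the restrictions on $a$ in (c) and (d) are needed. For unbounded drifts we do
not claim that \eqref{ratio} is necessary.
\end{remark}

\mysection{Passage to the limit}

This section follows the method of \cite{GK21}. Put $b^M=b\one_{|b|\le M}$ and
let $|\Gamma|$ denote the Lebesgue measure of a Borel set
$\Gamma\subset[0,T]\times\bR^d$. We consider the following two properties,
required for all $T,\eps>0$:
\begin{gather}
\lim_{\gamma\downarrow0}\ \sup_{|\Gamma|\le\gamma}\ \limsup_{n\to\infty}
E\int_0^T\one_\Gamma(t,z_n(t))\,dt=0,\label{E1}\\
\lim_{M\to\infty}\limsup_{n\to\infty}
P\Big(\int_0^T|b_n-b^M|(t,z_n(t))\,dt>\eps\Big)=0.\label{E2}
\end{gather}

\begin{proposition}\label{limit}
Let $D=\bR^d$, let $\sigma$ be bounded on each strip $[0,T]\times\bR^d$, and
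assume \eqref{E1} and \eqref{E2}. Then the laws of $x_n$ are tight. Suppose
that $y_n$ are continuous adapted $\bR^{\mathbb N}$-valued processes and that,
along a subsequence, $(x_n,y_n,w)$ converges in law to $(x,y,w')$. Then $w'$
is a Wiener process for the filtration generated by $(x,y,w')$, and $x$ solves
the equation driven by $w'$.
\end{proposition}

\begin{proof}
Let $m_n(t)=\int_0^t\sigma(s,z_n(s))\,dw(s)$. The processes $m_n$ are tight by
Kolmogorov's criterion. By \eqref{E2}, $x_n-\xi-m_n$ is uniformly close on
$[0,T]$, with high probability, to an $M$-Lipschitz process. This gives
tightness.

By Skorokhod's theorem we may assume that the convergence is almost sure and
locally uniform; we keep the notation. Then $z_n(t)\to x(t)$. Let $f$ be
bounded and Borel. By Lusin's theorem, $f$ coincides outside an open set
$\Gamma$ of arbitrarily small measure with a continuous function bounded by
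$\sup|f|$. Since $\Gamma$ is open, Fatou's lemma gives
\[
E\int_0^T\one_\Gamma(t,x(t))\,dt\le\liminf_nE\int_0^T\one_\Gamma(t,z_n(t))\,dt.
\]
Hence \eqref{E1} yields
\begin{equation}\label{bdd}
E\int_0^T|f(t,z_n(t))-f(t,x(t))|\,dt\to0.
\end{equation}
By \eqref{bdd} with $f=b^M$ and by \eqref{E2}, the $L_1(0,T)$-valued random
elements $b^M(\cdot,x(\cdot))$ form a Cauchy sequence in probability. Their
limit can only be $b(\cdot,x(\cdot))$. It follows that this function is
integrable and that $b_n(\cdot,z_n(\cdot))\to b(\cdot,x(\cdot))$ in $L_1(0,T)$
in probability. Thus $m_n$ converges in probability, locally uniformly, to
\[
m(t):=x(t)-x(0)-\int_0^tb(s,x(s))\,ds.
\]

The processes $w$, $m_n$, $m_nm_n^*-\int_0^\cdot a(s,z_n)\,ds$ and
$m_nw^*-\int_0^\cdot\sigma(s,z_n)\,ds$ are martingales for the filtration of
$(x_n,y_n,w)$, with second moments bounded in $n$. By \eqref{bdd} they
converge to the corresponding expressions in $x,m,w'$, which are therefore
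martingales for the filtration of $(x,y,w')$. So $w'$ is a Wiener process for
this filtration, and $m-\int_0^\cdot\sigma(s,x(s))\,dw'(s)$ is a martingale
with zero quadratic variation.
\end{proof}

To localize, fix $x_0\in D_1$ and continuous functions $\chi_j$ with
$\one_{D_j}\le\chi_j\le\one_{D_{j+1}}$. Put
\[
a^{(j)}(t,x)=\chi_j(x)a(t,x)+(1-\chi_j(x))a(t,x_0)\quad\text{for }t\le j,
\qquad a^{(j)}=I\quad\text{for }t>j.
\]
Let $\sigma^{(j)}=(a^{(j)})^{1/2}O$, where $O=a^{-1/2}\sigma$ for $x\in D$,
and $O$ is a constant matrix with $OO^*=I$ for $x\notin D$. Multiply $b$ and
$b_n$ by the indicator of $[0,j]\times D_j$. The resulting \emph{$j$th
truncated equation} has the original coefficients on $[0,j]\times D_j$. If the
hypotheses of Theorem \ref{main} or Theorem \ref{part}(1) hold, then this
equation satisfies them in the global form.

\begin{lemma}\label{local}
Assume (i) and (iii). Suppose that \eqref{E1} and \eqref{E2} hold for equation
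\eqref{sde} in the global case, and for every truncated equation otherwise.
Then {\rm(I)} and {\rm(II)} hold.
\end{lemma}

\begin{proof}
We claim that for any two subsequences $x_l,x_m$ there is a further
subsequence along which $(x_l,x_m,w)$ converges in law to $(x,\bar x,w')$,
where $x$ and $\bar x$ are solutions on one basis, driven by $w'$, with
$x(0)=\bar x(0)$. In the global case this is Proposition \ref{limit}.

Otherwise let $x_n^j$ be the approximations for the $j$th truncated equation,
and let $\tau_n^j$ be the minimum of $j$ and the exit time of $x_n^j$ from
$D_j$. Then $x_n=x_n^j=x_n^{j+1}$ on $[0,\tau_n^j]$. Along a subsequence, and
on another probability space, the family $((x_l^j,x_m^j)_{j\ge1},w)$ converges
almost surely to some $((x^j,\bar x^j)_{j\ge1},w')$. By Proposition
\ref{limit} the limits solve the truncated equations with respect to a common
filtration. Define $\tau^j$ from $x^j$ in the same way. Since
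$\liminf_l\tau_l^j\ge\tau^j$, we have $x^j=x^{j+1}$ on $[0,\tau^j]$. By (iii),
$\tau^j\to\infty$, so the processes $x^j$ patch together into a solution $x$.
Also
\[
\limsup_lP(\tau_l^j\le T)\le P(\tau^j\le T)\to0\quad\text{as }j\to\infty.
\]
The same is true for the $\bar x^j$, and the claim follows.

Assertion (I) is contained in the claim. Under pathwise uniqueness $x=\bar x$.
By \cite[Lemma 1.1]{GK21}, a sequence of random elements of a Polish space
converges in probability if every pair of its subsequences has a subsequence
converging in law to a limit on the diagonal. Thus $x_n$ converges in
probability. The limit inherits adaptedness from $x_n$, and by (I) it
satisfies \eqref{sde}.
\end{proof}

\mysection{Estimates of distributions of It\^o processes}

In this section
\[
y(t)=y(0)+\int_0^t\sigma_s\,dw(s)+\int_0^t\beta_s\,ds,\qquad
\delta I\le a_t:=\sigma_t\sigma_t^*\le\delta^{-1}I,
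\]
with progressively measurable $\sigma_t$ and $\beta_t$, and
$B:=E\int_0^T|\beta_t|\,dt<\infty$. We look for norms on $[0,T]\times\bR^d$
such that for all Borel $f\ge0$
\begin{equation}\label{kry}
E\int_0^Tf(t,y(t))\,dt\le N(1+B)\|f\|.
\end{equation}
Here $N$ may depend on $d,p,q,\delta$ and on an upper bound for $T$. We write
$g_s$ for the density of the normal law with mean zero and covariance $sI$,
and $\rho_t$ for the law of $y(t)$ or its density.

\begin{lemma}[Krylov]\label{abp}
Let $d/p+1/q=1$. Then \eqref{kry} holds for $\|\cdot\|_{p,q}$ if $p\ge d+1$,
and for $\|\cdot\|^*_{p,q}$ if $p\le d+1$.
\end{lemma}

\begin{proof}
For $d\ge2$ this is \cite[Theorem 4.3]{Kr20}, where the constant is
$N(T+B^2)^{d/(2p)}$. Let $d=1$. It\^o's formula for a function $u(x)$ with
$u''=f(x)\ge0$ and $|u'|\le\|f\|_{L_1}$ gives the case $p=1$, $q=\infty$.
Apply this case, with $f=g_{2s}$, to the difference of two independent copies
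of $y$. We obtain $\int_0^T\|g_s*\rho_t\|_{L_2}^2\,dt\le N(1+B)$, and letting
$s\downarrow0$ gives the case $p=q=2$. The case $p=\infty$, $q=1$ is trivial.
The others follow by H\"older's inequality for the density $\rho_t(x)$.
\end{proof}

For $p<q$ we have $\|f\|_{p,q}\le\|f\|^*_{p,q}$, so the next result is not
contained in Lemma \ref{abp}.

\begin{theorem}\label{endpoint}
Let $a_t$ be nonrandom, $d<p\le d+1$, and $d/p+1/q=1$. Then \eqref{kry} holds
for $\|\cdot\|_{p,q}$.
\end{theorem}

Put
\[
\eps=p/d-1\in(0,1/d],\qquad \alpha=(d\eps-1)/2.
\]
We follow the evolution of $\int_0^1s^\alpha\int(g_s*\rho_t)^{1+\eps}\,dx\,ds$.
For $\eps=1$ this is essentially the two-copy argument just given. (Gaussian
smoothing of the law is also used for a Krylov type estimate in \cite{HZ}.)
The following lemma shows that the drift changes this quantity by at most $NB$.

\begin{lemma}\label{grad}
If $\rho$ is a probability measure on $\bR^d$ and $u_s=g_s*\rho$, then for all
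$x$
\[
\int_0^\infty s^\alpha|D(g_s*u_s^\eps)(x)|\,ds\le N(d,\eps).
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Let $\rho^s$ be the image of $\rho$ under
$z\mapsto z/\sqrt s$, and set
\[
\Lambda(v)=\int e^{(v,z)-|z|^2/2}\rho^s(dz),\quad
A=\int|z|e^{-|z|}\rho^s(dz),\quad m(s)=\int e^{-|z|}\rho^s(dz).
\]
Then $u_s(\sqrt s\,v)=(2\pi s)^{-d/2}e^{-|v|^2/2}\Lambda(v)$. A change of
variables and symmetrization give
\begin{equation}\label{sym}
s^\alpha|D(g_s*u_s^\eps)(0)|\le\frac Ns\int|\Lambda^\eps(v)-\Lambda^\eps(-v)|
\,\mu(dv),\quad \mu(dv):=|v|e^{-(1+\eps)|v|^2/2}dv.
\end{equation}
Let $R(v)=|\Lambda(v)-\Lambda(-v)|$. Since $|\sinh r|\le|r|\cosh r$,
\[
\int R\,d\mu\le N\int|z|(1+|z|^2)e^{-\eps|z|^2/(2+2\eps)}\rho^s(dz)\le NA.
\]
The larger of the numbers $\Lambda(\pm v)$ is at least $R(v)$. It is also at
least $\Lambda(0)$, because $\cosh\ge1$. As
$r_1^\eps-r_2^\eps\le(r_1-r_2)r_1^{\eps-1}$ for $r_1\ge r_2>0$, we get
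\[
|\Lambda^\eps(v)-\Lambda^\eps(-v)|\le2\phi(R(v)),\qquad
\phi(r):=r(r+\Lambda(0))^{\eps-1}.
\]
The function $\phi$ is increasing and concave, and $\phi(0)=0$. By Jensen's
inequality the right side of \eqref{sym} is at most $N\phi(A)/s$.

Considering $|z|\le1$ and $|z|>1$ separately, we see that
$m(s)\le A+\Lambda(0)$. Moreover, $m(s)=\int e^{-|z|/\sqrt s}\rho(dz)$, so
$0<m\le1$ and $A=2sm'(s)$. Therefore $\phi(A)/s\le2m^{\eps-1}(s)m'(s)$, and
the integral of this over $(0,\infty)$ is at most $2/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
It suffices to consider continuous $f$ with compact support. We may then add a
small independent Gaussian vector to $y(0)$ and assume that the densities
$\rho_t$ are bounded. For $s\in(0,1]$ put
\[
u(t,s,x)=Eg_s(x-y(t)),\quad H(t,s)=\int u^{1+\eps}dx,\quad
J(t,s)=\int u^{\eps-1}|Du|^2dx.
\]
Note that $J<\infty$, because $u$ is bounded and $\int|Du|^2u^{-1}dx\le d/s$.
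Since $a_t$ is nonrandom, It\^o's formula gives
\[
\partial_tu=\tfrac12a_t^{ij}D_{ij}u-E\big(\beta_t,Dg_s(x-y(t))\big),
\]
and $u$ is absolutely continuous in $t$ with values in $L_{1+\eps}$.
Multiplying by $(1+\eps)u^\eps$ and integrating by parts, we obtain
\[
\partial_tH\le-\tfrac12\delta\eps(1+\eps)J
+(1+\eps)E\,|\beta_t|\,|D(g_s*u^\eps)(y(t))|.
\]
Multiply this by $s^\alpha$ and integrate in $t$ and $s$. We have
$H(0,s)\le s^{-d\eps/2}$, that is, $s^\alpha H(0,s)\le s^{-1/2}$. Hence Lemma
\ref{grad} gives
\begin{equation}\label{diss}
\int_0^T\int_0^1s^\alpha J(t,s)\,ds\,dt\le N(1+B).
\end{equation}

Let $r=p/(p-1)$. Since $p\le d+1$, we have $r\ge1+\eps$. Fix $t$ and put
$X=\|\rho_t\|_{L_r}<\infty$. By the heat equation in $s$,
\[
X^r=\|u(t,1,\cdot)\|_{L_r}^r+\frac{r(r-1)}2\int_0^1\!\int u^{r-2}|Du|^2dx\,ds.
\]
The first term on the right is at most $1$. In the second we write
$u^{r-2}=u^{r-1-\eps}u^{\eps-1}$ and use $u\le s^{-d/(2r)}X$. As
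$-d(r-1-\eps)/(2r)=\alpha$, we arrive at
\[
X^r\le1+NX^{r-1-\eps}\int_0^1s^\alpha J\,ds,\qquad\text{whence}\qquad
X^{1+\eps}\le1+N\int_0^1s^\alpha J\,ds.
\]
Now \eqref{diss} yields $\int_0^T\|\rho_t\|_{L_r}^{p/d}dt\le N(1+B)$. Since
$p/d$ is conjugate to $q$, H\"older's inequality finishes the proof.
\end{proof}

The last estimate is obtained by freezing the coefficients. Compare \cite{Ga},
where weak existence is proved for this class of coefficients.

\begin{lemma}\label{cont}
Let $a(t,x)$ be Borel and continuous in $x$ uniformly on $[0,T]\times\bR^d$,
with $\delta I\le a\le\delta^{-1}I$. Suppose that $a_t=a(t,z(t))$, where, for
some partition, $z(t)$ is constant and $\cF_{t_k}$-measurable on $\Delta_k$
and equals $y(t_k)$ there if $k\ge1$. If $p,q<\infty$ and $d/p+1/q<1$, then
\eqref{kry} holds for $\|\cdot\|_{p,q}$. The constant depends also on the
modulus of continuity of $a$, but not on the partition.
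\end{lemma}

\begin{proof}
Choose $p_1\in(d,p)$ with $1-p_1/p>1/q$, and then a finite $q_1\ge p_1$ with
$d/p_1+2/q_1<1$. It suffices to prove \eqref{kry} for
$\|\cdot\|:=\|\cdot\|_{p_1,q_1}$. Indeed, \eqref{kry} is trivial for
$\|\cdot\|_{\infty,1}$, and H\"older's inequality for $\rho_t(x)$ then gives
it for $\|\cdot\|_{p,\tilde q}$ with $1/\tilde q\ge1-p_1/p>1/q$.

Let $\bar a(t)$ be nonrandom with $\delta I\le\bar a\le\delta^{-1}I$. For
$f\in C_0^\infty$ let $u$ be the bounded solution of
$\partial_tu+\frac12\bar a^{ij}D_{ij}u=-f$, $u(T,\cdot)=0$. Then
\[
\sup(|u|+|Du|)\le N\|f\|,\qquad \|D^2u\|\le N_0\|f\|,
\]
with constants independent of $\bar a$. The first inequality follows from the
Gaussian formula for $u$ and the condition $d/p_1+2/q_1<1$. The second is the
mixed norm estimate of \cite{Kr07}. Put $\eta=1/(2N_0)$. We claim that, if
$\tau\le\tau'\le T$ are stopping times and $|a_t-\bar a(t)|\le\eta$ on
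$[\tau,\tau')$, then
\begin{equation}\label{frozen}
E\int_\tau^{\tau'}f(t,y(t))\,dt\le NZ\|f\|,\qquad
Z:=P(\tau<\tau')+E\int_\tau^{\tau'}|\beta_t|\,dt.
\end{equation}
For $s>0$ let $A_s$ be the supremum of $E\int_\tau^{\tau'}(g_s*f)(t,y(t))\,dt$
over $f\ge0$ with $\|f\|\le1$, the convolution being in $x$. This number is
finite, and smooth $f$ with compact support suffice to compute it. It\^o's
formula for $g_s*u$ and the inequality $|D^2(g_s*u)|\le g_s*|D^2u|$ give
$A_s\le NZ+\eta N_0A_s$. Thus $A_s\le2NZ$, and \eqref{frozen} follows as
$s\downarrow0$.

Take $\varrho>0$ such that $|a(t,x)-a(t,x')|\le\eta$ for $|x-x'|\le2\varrho$.
Let $\tau_0=0$, and let $\tau_{i+1}$ be the minimum of $T$ and the first
$t_k>\tau_i$ with $|z(t_k)-z(\tau_i)|>\varrho$. Split $\bR^d$ into countably
many Borel sets $C_j$ of diameter at most $\varrho$ and pick $c_j\in C_j$.
Apply \eqref{frozen} with $\bar a(t)=a(t,c_j)$ and $\tau=\tau_i$, taking
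$\tau'=\tau_{i+1}$ if $z(\tau_i)\in C_j$ and $\tau'=\tau_i$ otherwise.
Summation over $i$ and $j$ gives
\[
E\int_0^Tf(t,y(t))\,dt\le N\big(E\,\#\{i:\tau_i<T\}+B\big)\|f\|.
\]
If $i\ge1$ and $\tau_{i+1}<T$, then on $[\tau_i,\tau_{i+1}]$ either the
martingale part or the drift part of $y$ changes by more than $\varrho/2$.
Hence
\[
E\,\#\{i:\tau_i<T\}\le2+4dT/(\delta\varrho^2)+2B/\varrho,
\]
and the lemma is proved.
\end{proof}

\mysection{Proof of Theorem \ref{main}}

By Lemma \ref{local} it suffices to verify \eqref{E1} and \eqref{E2} in the
global case. Fix $T$ and take the norm $\|\cdot\|$ given by (ii) on
$[0,T+1]\times\bR^d$. Decreasing $q$, we may assume that $d/p+1/q=1$ in cases
(a)--(c), and that $q<\infty$ in case (d). The exponent of the outer integral
in the norm is then finite. By dominated convergence
\begin{equation}\label{tail}
\|b-b^M\|\to0\quad\text{as }M\to\infty.
\end{equation}
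Let $n$ be so large that $d_n(T)\le1$, and let $T_n$ be the first partition
point not less than $T$. Put $B_n=E\int_{t_1}^{T_n}|b_n(t,z_n(t))|\,dt$.

\begin{lemma}\label{disc}
We have $B_n<\infty$, and for all Borel $f\ge0$
\begin{equation}\label{dk}
E\int_{t_1}^{T_n}f(t,z_n(t))\,dt\le N(1+B_n)\|f\|.
\end{equation}
The same estimate holds with $\|f\|_{d+1,d+1}$ in place of $\|f\|$.
\end{lemma}

\begin{proof}
The vector $v_k=\int_{\Delta_k}b_n(t,x_n(t_k))\,dt$ is $\cF_{t_k}$-measurable.
Let $\beta_t=3v_k/h_k$ on the first third of $\Delta_k$, $k\ge1$, and
$\beta_t=0$ elsewhere. Define
\[
y(t)=\xi+v_0+\int_0^t\sigma(s,z_n(s))\,dw(s)+\int_0^t\beta_s\,ds.
\]
Then $y(t_k)=x_n(t_k)$ for $k\ge1$, and $E\int_0^{T_n}|\beta_t|\,dt\le B_n$.

Let $1\le k$, $t_k<T_n$, and let $t$ be in the middle third of $\Delta_{k-1}$.
Given $\cF_t$, the vector
\[
x_n(t_k)-y(t)=\int_t^{t_k}\sigma(s,x_n(t_{k-1}))\,dw(s)
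\]
is centered Gaussian, with covariance between $\delta h_{k-1}I/3$ and
$h_{k-1}I/\delta$. Its conditional density is therefore at most $NG_k$, where
$G_k:=g_{h_{k-1}/\delta}$. In particular, $x_n(t_k)$ has a bounded density.
Since $\int_{\Delta_k}|b_n(t,\cdot)|\,dt\in L_p$, this shows that $B_n<\infty$.

Put $f_k=h_k^{-1}\int_{\Delta_k}f(t,\cdot)\,dt$. For $t$ as above,
$Ef_k(x_n(t_k))\le NE(G_k*f_k)(y(t))$. Averaging over these $t$ and summing
over $k$, we get
\[
E\int_{t_1}^{T_n}f(t,z_n(t))\,dt=\sum_kh_kEf_k(x_n(t_k))
\le NE\int_0^{T_n}F(t,y(t))\,dt,
\]
where
\[
F(t,\cdot)=\sum_k\one_{\Delta_{k-1}}(t)\frac{h_k}{h_{k-1}}\,G_k*f_k.
\]
By Lemma \ref{abp}, Theorem \ref{endpoint} or Lemma \ref{cont}, according to
the case, the right side is at most $N(1+B_n)\|F\|$. It remains to show that
$\|F\|\le N\|f\|$. For the usual order of integration, \eqref{ratio} and the
inequalities of Young, Minkowski and H\"older give
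\[
\|F\|_{p,q}^q\le K^{q-1}\sum_kh_k\|f_k\|_{L_p}^q\le K^{q-1}\|f\|_{p,q}^q.
\]
In case (b), $G_k*f_k\le\cM f_k$, where $\cM$ is the Hardy--Littlewood maximal
operator. If $q<\infty$, then for every $x$
\[
\int F^q\,dt\le K^{q-1}\sum_kh_k(\cM f_k)^q,\qquad
\sum_kh_kf_k^q\le\int f^q\,dt.
\]
The required estimate now follows from the boundedness of $\cM$ on
$L_p(\bR^d;\ell_q)$ for $1<p,q<\infty$ (Fefferman and Stein \cite{FS}). If
$q=\infty$, we use $F\le K\cM(\|f\|_{L_\infty(dt)})$ and the scalar maximal
theorem. The last assertion of the lemma is case (a) with $p=q=d+1$.
\end{proof}

We now bound $B_n$ by the absorption argument of \cite{Kr20}. Since
$|b_n|\le M+|b_n-b^M|$, estimate \eqref{dk} gives
\[
B_n\le M(T+1)+N(1+B_n)\big(\|b_n-b\|+\|b-b^M\|\big).
\]
By \eqref{tail} and (ii), for a suitable $M$ and all large $n$ the coefficient
of $1+B_n$ is at most $1/2$. As $B_n<\infty$, we conclude that
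$\limsup_nB_n<\infty$. Consequently, for large $n$,
\begin{gather*}
E\int_0^T\one_\Gamma(t,z_n(t))\,dt\le t_1^n+N|\Gamma|^{1/(d+1)},\\
E\int_{t_1}^{T_n}|b_n-b^M|(t,z_n(t))\,dt\le N\big(\|b_n-b\|+\|b-b^M\|\big),
\end{gather*}
with $N$ independent of $\Gamma$ and $M$. The first inequality gives
\eqref{E1}. The second, together with the last part of (ii), gives \eqref{E2}.
The theorem is proved.\qed

\begin{remark}
The restriction $p>1$ in (b) excludes only $d=p=1$, $q=\infty$. This case is
allowed if the steps in each bounded interval are comparable to one another,
uniformly in $n$. Indeed, all the $G_k$ are then bounded by a multiple of one
Gaussian density, and Young's inequality replaces the maximal theorem.

Also, by \eqref{tail}, the choice $b_n=b\one_{|b|\le(t_1^n)^{-1/2}}$ satisfies
(ii) whenever $b$ has finite admissible norms. So (I) gives weak existence
with no condition on $b(\cdot,\xi)$.
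\end{remark}

\begin{proof}[Proof of Corollary \ref{crit}]
In case (1) the norm $\|\cdot\|^*_{d,\infty}$ is admissible, and pathwise
uniqueness is proved in \cite{Kr21}.

In case (2) the norm $\|\cdot\|_{p,q}$ is admissible by (a) or (c), and a
strong solution exists by \cite[Theorem 1.1]{RZ}. Uniqueness is stated there
only in a restricted class, so we prove it for all solutions. (See \cite{RZ}
for references to related results of Krylov.)

Let $x$ be a solution and $q_0=p/(p-d)<q$. Switch off its drift at the moment
when $\int_0^t|b(s,x(s))|\,ds$ reaches $L$, and let $B_L$ be the expected
variation of the drift so stopped. By Lemma \ref{abp} or Theorem
\ref{endpoint},
\[
B_L\le MT+N(1+B_L)\|b-b^M\|_{p,q_0}.
\]
Hence $B_L$ is bounded in $L$, and \eqref{kry} holds for $x$ with the norm
$\|\cdot\|_{p,q_0}$. In other words, $\|\rho_t\|_{L_r}\in L_{p/d}(0,T)$, where
$r=p/(p-1)$.

For two solutions put $\varphi(t)=\|\rho_t-\bar\rho_t\|_{L_r}$. Apply It\^o's
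formula to $(g_{t-s}*\psi)(x(s))$, $\psi\in C_0^\infty$, and use
$\|Dg_t\|_{L_r}=Nt^{-1+1/q}$. This gives, for almost all $t$,
\[
\varphi(t)\le N\int_0^t(t-s)^{-1+1/q}\|b(s,\cdot)\|_{L_p}\varphi(s)\,ds.
\]
Since $d/p+1/q<1$, the Hardy--Littlewood--Sobolev and H\"older inequalities
show that, if $\varphi=0$ on $(0,t')$, then
\[
\|\varphi\|_{L_{p/d}(t',t'')}\le N\|b\one_{(t',t'')}\|_{p,q}
\|\varphi\|_{L_{p/d}(t',t'')}.
\]
Proceeding by short intervals, we get $\varphi=0$. This works for every
initial time and point, so the usual conditioning argument
\cite[Section 6.2]{SV} gives uniqueness in law. Since $\sigma=I$, the Wiener
process is a functional of the solution. Hence every solution is the same
function of its Wiener process as the strong solution from \cite{RZ}.
\end{proof}

\mysection{Proof of Theorem \ref{part}}

\subsection*{Proof of (1)}
By Lemma \ref{local} we may assume the global case. Condition \eqref{E2} is
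trivial, so we need only \eqref{E1}. Fix $T$ and let $d_n(T)\le1$.

Let $\Pi_r(x)=c_dr(r^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. We have
$\Pi_r*\Pi_{r'}=\Pi_{r+r'}$, and
\[
\tfrac12\Pi_{r'}\le\Pi_r\le2^d\Pi_{r'}\quad(r\le r'\le2r),\qquad
\Pi_r(x+z)\le(1+|z|/r)^{d+1}\Pi_r(x).
\]
For a bounded Borel $f\ge0$ on $\bR^d$ set $U(r,t)=E(\Pi_r*f)(x_n(t))$ and
$U(0,t)=Ef(x_n(t))$. For $0\le s<t\le T+1$ we have
\begin{align}
N^{-1}U(r,s)\le U(r,t)\le NU(r,s)\quad&\text{if }t-s\le r^2\le1,\label{U1}\\
U(r,t)\le NU(r+\sqrt{t-s},s)\quad&\text{if }t_i\le s<t\le t_{i+1},\ r\ge0.
\label{U2}
\end{align}
Indeed, in \eqref{U1} the $\cF_s$-conditional moments of $|x_n(t)-x_n(s)|/r$
are bounded. So the last inequality for $\Pi_r$ gives the upper bound and,
with Jensen's inequality, the lower one. In \eqref{U2} the increment
$x_n(t)-x_n(s)$ is conditionally Gaussian, with density at most
$N\Pi_{\sqrt{t-s}}$.

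Fix $k$ with $h_k\le t_k\le T$. For $m=0,1,\dots,\infty$ put
\[
r_m=2^{-m}\sqrt{h_k},\qquad s_m=t_k-r_m^2,\qquad W_m=U(r_m,t_k).
\]
We always have $W_{m+1}\le2^dW_m$. Suppose that $m<m'\le\infty$ and that
$[s_m,s_{m'})$ contains no partition point. Then $[s_m,s_{m'}]$ lies in the
closure of one step, and $r_m\le r_{m'}+\sqrt{s_{m'}-s_m}\le2r_m$. Hence
\eqref{U1} and \eqref{U2} give
\[
W_{m'}\le NU(r_{m'},s_{m'})\le NU(r_m,s_m)\le NW_m,
\]
with $N$ independent of $m'-m$. Exactly $\nu_k$ of the intervals
$[s_m,s_{m+1})$ contain partition points, and the others form at most
$\nu_k+1$ runs. Passing from $W_\infty$ to $W_0$, and using \eqref{U1} once
more, we obtain
\begin{equation}\label{scales}
Ef(x_n(t_k))\le N^{\nu_k+1}E(\Pi_{\sqrt{h_k}}*f)(x_n(t)),\qquad t\in\Delta_k.
\end{equation}

Apply \eqref{scales} to $f_k=h_k^{-1}\int_{\Delta_k}\one_\Gamma(t,\cdot)\,dt$.
The function equal to $\Pi_{\sqrt{h_k}}*f_k$ on $\Delta_k$ has
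$L_{d+1}$-norm at most $|\Gamma|^{1/(d+1)}$. The steps with $t_k<h_k$ lie in
$[0,2d_n(T)]$. Hence Lemma \ref{abp} with $y=x_n$ gives, for every $\nu$,
\[
E\int_0^T\one_\Gamma(t,z_n(t))\,dt\le2d_n(T)
+\sum_{t_k\le T,\ \nu_k\ge\nu}h_k+N^{\nu+1}|\Gamma|^{1/(d+1)}.
\]
Together with \eqref{P} this proves \eqref{E1}.\qed

\subsection*{Proof of (2)}
It suffices to treat $d=1$, since the other coordinates can be taken to be
Wiener processes. We use small oscillations of $a$ on many scales to
concentrate the law of $x_n(t_k)$ on a small set. For continuous diffusions
this phenomenon is known from the examples of Fabes and Kenig \cite{FK}.

\begin{lemma}\label{conc}
There is $\eps_0>0$ such that for every $\eps\in(0,\eps_0]$ and
$\eta\in(0,1)$ one can find $\nu_*$ and $h_*\in(0,1)$ with the following
property. Let a partition and an index $k$ satisfy $h_k\le h_*\wedge t_k$ and
$\nu_k\ge\nu_*$. Then there exist
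\begin{itemize}
\item a continuous function $\theta(t,x)$, $2\pi$-periodic and uniformly
Lipschitz in $x$, with $|\theta|\le\eps$ and $\theta=0$ for
$t\notin[t_k-\eta h_k,t_k]$,
\item a $2\pi$-periodic Lipschitz function $\psi:\bR\to[0,1]$ with
$\int_0^{2\pi}\psi\,dx\le\eta$,
\end{itemize}
such that $E\psi(x(t_k))\ge1/2$ whenever $x$ is Euler's approximation, on this
partition, for Borel coefficients satisfying
\[
|b|\le1,\quad\tfrac12\le a\le2,\qquad
|a-1-\theta|\le\eps^2\ \text{ on }[t_k-h_k,t_k]\times\bR.
\]
\end{lemma}

\begin{proof}
Put $c_0=e^{-6}/40$, $\eps_0=c_0/4$ and $\gamma=c_0\eps/2$. Choose
$\Lambda\ge4$, an integer $L$, and $h_*$ so that
\[
e^{-(\Lambda-1)/2}+2\sqrt{h_*}\le\gamma/2,\qquad
L^{-1/2}+5\Lambda^{-1/2}\le\gamma/4,\qquad 4\pi\le\eta\gamma^2L.
\]
If $\nu_*$ is large enough, there are partition points $s_l=t_k-\tau_l$,
$l=1,\dots,L$, with $\Lambda\tau_1\le\eta h_k$ and
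$0<\tau_{l+1}\le\Lambda^{-2}\tau_l$. The integers
$\omega_l=\lceil\tau_l^{-1/2}\rceil$ are distinct, and
$1\le\omega_l^2\tau_l\le4$. Take a continuous $\chi$ supported in $[0,1/2]$,
with $0\le\chi\le1$ and $\int\chi\ge1/4$. Set
\begin{gather*}
\theta(t,x)=-\eps\sum_l\chi\Big(\frac{t-s_l}{\tau_l}\Big)\cos\omega_lx,\\
S(x)=\frac1L\sum_l\cos\omega_lx,\qquad\psi=1\wedge\frac{4S^2}{\gamma^2}.
\end{gather*}
Since $\int_0^{2\pi}S^2dx=\pi/L$, we have $\int_0^{2\pi}\psi\,dx\le\eta$. Put
$u_l=t_k-\Lambda\tau_l$ and $v_l=t_k-\tau_l/\Lambda$. Then $v_l\le u_{l+1}$,
and on $[u_l,v_l]$ only the $l$th term of $\theta$ is present. We claim that
\begin{equation}\label{bias}
E\{\cos\omega_lx(v_l)\mid\cF_{u_l}\}\ge\gamma.
\end{equation}

Drop the index $l$ from $\omega,\tau,u,v$, and write $E'$ for the conditional
expectation given $\cF_u$. Let $z(r)=x(\kappa(r))$, $a_r=a(r,z(r))$ and
$b_r=b(r,z(r))$. For $\lambda\ge\omega$ and $s\in[s_l,v]$, It\^o's formula
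gives
\begin{multline}\label{cos}
E'\cos\lambda x(s)=e^{-\lambda^2(s-u)/2}\cos\lambda x(u)
-\lambda E'\int_u^se^{-\lambda^2(s-r)/2}b_r\sin\lambda x(r)\,dr\\
+\frac{\lambda^2}2E'\int_u^se^{-\lambda^2(s-r)/2}(1-a_r)\cos\lambda x(r)\,dr.
\end{multline}
The first two terms on the right are together at most
$e^{-(\Lambda-1)/2}+2/\lambda\le\gamma/2$ in absolute value, and the third is
at most $2\eps$. Taking $\lambda=2\omega$, we find that
\[
E'\cos^2\omega x(s)\ge1/4\quad\text{for }s\in[s_l,v].
\]
If $r\in[s_l,s_l+\tau/2]$, then $\kappa(r)\in[s_l,v]$. Given
$\cF_{\kappa(r)}$, the increment $x(r)-z(r)$ is Gaussian, with variance at
most $2\tau$ and mean at most $\tau$ in absolute value. Therefore
\[
E'\cos\omega z(r)\cos\omega x(r)\ge e^{-4}E'\cos^2\omega z(r)-\omega\tau
\ge e^{-4}/4-2\sqrt{h_*}\ge e^{-4}/5.
\]
Now take $\lambda=\omega$ and $s=v$ in \eqref{cos}. Replacing $1-a_r$ by
$-\theta(r,z(r))$ changes the third term by at most $\eps^2\le\gamma/2$. After
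this replacement it is at least
\[
\eps\,\frac{\omega^2}2\,e^{-2}\,\frac\tau4\,\frac{e^{-4}}5\ge c_0\eps=2\gamma.
\]
This proves \eqref{bias}.

Let $Y_l=\cos\omega_lx(v_l)$. The variables $Y_l-E\{Y_l\mid\cF_{u_l}\}$ are
orthogonal and have variances at most $1$. Also
\[
E|\cos\omega_lx(t_k)-Y_l|\le\omega_lE|x(t_k)-x(v_l)|\le5\Lambda^{-1/2}.
\]
By \eqref{bias} it follows that $S(x(t_k))\ge\gamma-|R|$, where
$E|R|\le L^{-1/2}+5\Lambda^{-1/2}\le\gamma/4$. Hence $S(x(t_k))\ge\gamma/2$,
and so $\psi(x(t_k))=1$, with probability at least $1/2$.
\end{proof}

Since \eqref{P} fails, there are $T$ and $c\in(0,1)$ such that, for every
$\nu$, the sum in \eqref{P} is at least $c$ for infinitely many $n$. We
construct the coefficients in stages $j=1,2,\dots$, using parameters
$\eps_j\le\eps_0$ and $\eta_j$ that are chosen after stage $j-1$. All our
requirements on them will be upper bounds for $\sum_{i>j}\eps_i$ and
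$\sum_{i>j}\eta_i^{1/3}$, $j\ge0$, by positive numbers determined at stages up
to $j$. Such requirements can be met simultaneously. To begin with, we require
\[
\sum_i\eps_i\le\tfrac12,\qquad\sum_{i>j}\eps_i\le\eps_j^2,\qquad
(T+1)\sum_i\eta_i\le c/4.
\]

Stage $j$ will produce a compact set $V_j\subset\bR_+$ with
$|V_j|\le(T+1)\eta_j$. Take $\nu_*$ and $h_*$ from Lemma \ref{conc} for
$\eps_j,\eta_j$. Choose $n=n_j>n_{j-1}$ such that $d_n(T)\le h_*$, the steps
with $t_k\le T$ and $\nu_k\ge\nu_*$ have total length at least $c$, and the
$2d_n(T)$-neighborhood of $\{0\}\cup V_1\cup\dots\cup V_{j-1}$ has measure at
most $c/2$. Among these steps, discard those for which $t_k<h_k$ or
$[t_k-h_k,t_k]$ meets some $V_i$, $i<j$. The remaining ones have total length
at least $c/2$. By Vitali's covering lemma we can select from them a set
$\cK_j$ of indices such that the intervals $[t_k-h_k,t_{k+1}]$, $k\in\cK_j$,
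are disjoint and $\sum_{\cK_j}h_k\ge c/12$. With the functions
$\theta_{jk},\psi_{jk}$ given by the lemma, put
\[
V_j=\bigcup_{k\in\cK_j}[t_k-\eta_jh_k,t_k],\quad
\theta_j=\sum_{k\in\cK_j}\theta_{jk},\quad
\beta_j(t,x)=\sum_{k\in\cK_j}\one_{\Delta_k}(t)\psi_{jk}(x).
\]
Finally, let
\[
a=1+\sum_j\theta_j,\qquad\sigma=\sqrt a,\qquad b=\sup_j\beta_j.
\]
Then $\sigma$ is uniformly continuous, $1/2\le a\le2$ and $0\le b\le1$. For
$t>T+1$ we have $\sigma=1$ and $b=0$.

Let $x$ be any solution with these coefficients. By Lemma \ref{abp} and
Chebyshev's inequality, for $R\ge1$,
\[
E\int_0^{T+1}\beta_j(t,x(t))\,dt\le N(R\eta_j)^{1/2}
+(T+1)P\big(\sup_{t\le T+1}|x(t)|>R\big)\le N(R\eta_j)^{1/2}+N/R.
\]
With $R=\eta_j^{-1/3}$ this gives
\begin{equation}\label{small}
E\int_0^{T+1}\beta_j(t,x(t))\,dt\le N_1\eta_j^{1/3},\qquad N_1=N_1(T).
\end{equation}
The coefficients $(1+\sum_{i\le j}\theta_i)^{1/2}$ and $\max_{i\le j}\beta_i$
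are Lipschitz in $x$. Let $x^j$ be the corresponding strong solution, with the
same Wiener process as $x$. By \eqref{small} and Gronwall's inequality,
\[
\sup_{t\le T+1}E|x(t)-x^j(t)|^2\le C_j\sum_{i>j}(\eps_i+\eta_i^{1/3}),
\]
where $C_j$ depends only on the first $j$ stages. We require the right side to
be at most $1/j$. Then pathwise uniqueness holds, and a strong solution exists
by part (1) applied to uniform partitions.

We also require $N_1\sum_j\eta_j^{1/3}\le c/48$, so that $Ex(T+1)\le c/48$ by
\eqref{small}. On the other hand, let $n=n_j$ and $k\in\cK_j$. On
$[t_k-h_k,t_k]$ the functions $\theta_i$, $i<j$, vanish and
$\theta_j=\theta_{jk}$. Hence $|a-1-\theta_{jk}|\le\eps_j^2$ there, and Lemma
\ref{conc} gives
\[
Ex_n(T+1)=E\int_0^{T+1}b(t,z_n(t))\,dt\ge\sum_{k\in\cK_j}h_kE\psi_{jk}(x_n(t_k))
\ge c/24.
\]
The second moments of $x_n(T+1)$ are bounded. Therefore $x_n(T+1)$ does not
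converge in law to $x(T+1)$.\qed

\mysection{Proof of Theorem \ref{sharp}}

The drift will consist of small moving traps, each of which carries one of the
approximations along but hardly moves a solution. Fix $\eps\in(0,1/2)$ so
small that
\[
\lambda:=-\big(\tfrac12+\eps\big)+\big(\tfrac12-\eps\big)\frac dp
+\big(\tfrac12+\eps\big)\frac1q>0.
\]
Take a smooth $\zeta$ with $\one_{|x|\le1}\le\zeta\le\one_{|x|<2}$. Let $n_j$
be a rapidly increasing sequence of integers. For a fixed $j$ write
\[
h=h_j=1/n_j,\quad r=r_j=h^{1/2-\eps},\quad m=\lceil1/r\rceil,\quad
T_j=(m+1)h,\quad\gamma_k=20(k-1)re_1.
\]
Define
\[
\beta_j(t,x)=\frac{\gamma_{k+1}-x}h\,\zeta\Big(\frac{x-\gamma_k}r\Big)
\quad\text{for }t\in[kh,(k+1)h),\ 1\le k\le m,
\]
and $\beta_j=0$ for other $t$. Then $T_j\le3h^{1/2+\eps}$ and
\[
\|\beta_j\|_{p,q}\le N(r/h)\,r^{d/p}(h/r)^{1/q}=Nh^\lambda,\qquad
\int\beta_j(t,0)\,dt=20r_je_1.
\]
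Let $\Omega_j$ be the event that the oscillation of $w$ on each interval
$[kh,(k+1)h]$, $0\le k\le m$, is at most $r/2$. We have
$P(\Omega_j^c)\le Nm\exp(-h^{-2\eps}/N)$. Let $L_j$ be a Lipschitz constant in
$x$ of $\beta_1+\dots+\beta_j$. We choose the $n_j$ so that $T_1\le1$ and
\begin{gather*}
T_{j+1}\le h_j,\qquad\sum_j\big(h_j^\lambda+P(\Omega_j^c)\big)<\infty,\\
40\sum_{i>j}r_i\le r_j,\qquad10e^{L_j}\sum_{i>j}r_i\le2^{-j}.
\end{gather*}
Put $b=\sum_j\beta_j$. The terms have disjoint supports in time,
$\|b\|_{p,q}<\infty$, and $b(\cdot,0)$ is integrable.

Let $n=n_j$. The drift in the first step of $x_n$ equals
$20\sum_{i>j}r_ie_1$, so $|x_n(h)-\gamma_1|\le r$ on $\Omega_j$. If
$1\le k\le m$ and $|x_n(kh)-\gamma_k|\le r$, then
\[
x_n((k+1)h)=\gamma_{k+1}+w((k+1)h)-w(kh).
\]
By induction, $|x_n(T_j)|\ge20mr-r\ge19$ on $\Omega_j$. Since $x_n(0)=0$ and
$T_j\to0$, the laws of $x_n$ are not tight.

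Next we show that, on $\Omega_j$, every continuous function $x$ satisfying the
equation on $[h_j,T_j]$ obeys
\begin{equation}\label{once}
\int_{h_j}^{T_j}|b(t,x(t))|\,dt\le10r_j.
\end{equation}
The first component of $b$ satisfies $b^1\ge|b|/2$. Call the $k$th step active
if $|x(t)-\gamma_k|\le2r$ for some $t\in[kh,(k+1)h]$. Comparing the first and
the last such time, we see that the integral of $b^1(t,x(t))$ over an active
step is at most $4r+r/2\le5r$. Over any other step it is zero. Hence the first
coordinate $x^1$ increases by at most $6r$ within any step. If the $k$th step
is active and $i\ge1$, then throughout the $(k+i)$th step
\[
x^1\le\gamma_k^1+2r+6r(i+1)<\gamma^1_{k+i}-2r.
\]
So at most one step is active, which proves \eqref{once}.

Almost surely $\Omega_j$ occurs for all $j\ge j_0(\omega)$. Let $X_j$ be the
strong solution with drift $\beta_1+\dots+\beta_j$. It equals $w$ on
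$[0,h_j]$. If $x$ is a solution of \eqref{sde} and $j\ge j_0$, then
\eqref{once} gives $|x-w|\le10\sum_{i>j}r_i$ on $[0,h_j]$. After time $h_j$
the two equations coincide, and after time $1$ the drift vanishes. By
Gronwall's inequality,
\[
\sup_t|x(t)-X_j(t)|\le2^{-j}.
\]
This proves pathwise uniqueness. The same estimate holds with $X_i$, $i>j$, in
place of $x$. Thus $X_j$ converges uniformly to a continuous adapted process
$x$ with $x(0)=0$, which satisfies the equation on each interval
$[h_j,\infty)$. By \eqref{once} its drift is absolutely integrable near $t=0$,
so $x$ is a strong solution. The theorem is proved.\qed

\end{document}
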